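\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{times}

\newtheorem{theo}{Theorem}
\renewcommand{\thetheo}{\Alph{theo}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\nnnm}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\ve}{\varepsilon}
\newcommand{\rst}{\mathring{\mathrm{Ric}}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\scal}{Scal}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\SO}{SO}

\begin{document}

\title[The Bour--Carron sphere theorem without surgery]
{A proof without surgery of the sphere theorem\\ for integral pinched three-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

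\begin{abstract}
V.~Bour and G.~Carron deduced an optimal sphere theorem for integral pinched three-manifolds from Perelman's classification of manifolds with positive scalar curvature. We derive it from Hamilton's theorem on nonnegative Ricci curvature instead. The pinching makes $M\times\bS^1$ conformal to a manifold with nonnegative isotropic curvature, and the smooth Ricci flow of this four-manifold produces a metric with nonnegative Ricci curvature on $M$ before its first singular time.
\end{abstract}
\maketitle

\section{Introduction}

The model for three dimensional sphere theorems is due to R.~Hamilton \cite{H1,H2}: \textit{a closed three-manifold with nonnegative Ricci curvature is diffeomorphic to the quotient of $\R^3$, of $\bS^3$ or of $\R\times\bS^2$ by a discrete group of standard isometries acting freely.}

The pointwise hypothesis can be replaced by integral ones. G.~Catino and Z.~Djadli \cite{CD}, and Y.~Ge, C-S.~Lin and G.~Wang \cite{GLW}, treated an $L^2$ pinching by solving a fully nonlinear equation. A sharp result was then found by V.~Bour and G.~Carron \cite{BC}. It compares the operator norm $\nnnm{A_g}$ of the Schouten tensor $A_g=\Ric_g-\frac14\scal_g g$ with the Yamabe constant $Y(M,[g])$. All our manifolds are connected.

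\begin{theo}\label{thm:A}
Let $(M^3,g)$ be a closed Riemannian manifold such that
\begin{equation}\label{eq:pinching}
\left(\int_M\nnnm{A_g}^{\frac32}dv_g\right)^{\frac23}\le\frac14Y(M,[g]).
\end{equation}
Then $M$ is diffeomorphic
\begin{itemize}
\item either to a flat manifold,
\item or to a spherical space form $\bS^3/\Gamma$,
\item or to $\bS^1\times\bS^2$, $\bS^1\times\bP^2(\R)$, $\SO(3)\#\SO(3)$ or the nonorientable $\bS^2$-bundle over $\bS^1$.
\end{itemize}
\end{theo}

The last manifold is missing from the list in the 2014 version of \cite{BC}. It has to be included, because it satisfies \eqref{eq:pinching} (Remark~\ref{rem:twisted}).

Let $\rho_1$ be the smallest eigenvalue of $\Ric_g$ and let $\Delta_g\ge0$ be the Laplacian. Each of the integral pinchings of \cite{BC} is used only through the nonnegativity of the operator
$$\square_g=\Delta_g+\tfrac12\rho_1 .$$
We prove the result in this general form \cite[Theorem 4.1]{BC}.

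\begin{theo}\label{thm:B}
Let $(M^3,g)$ be a closed Riemannian manifold with $\square_g\ge0$. Then $M$ carries a metric with nonnegative Ricci curvature, and the conclusion of Theorem~\ref{thm:A} holds.
\end{theo}

Bour and Carron start from the classification of closed three-manifolds with positive scalar curvature, which rests on G.~Perelman's Ricci flow with surgery \cite{P1,P2,P3}. They discard the unwanted connected sums by a Bochner argument on finite covers. The fundamental group can also be controlled by the spectral Myers theorems of Y.~Shen and R.~Ye \cite{SY} and of G.~Antonelli and K.~Xu \cite{AX}, and by the recent warped splitting theorems \cite{MP,SWZ}. But when $\square_g>0$ these methods lead to a finite fundamental group, and Perelman's theorem is still needed to recognize a space form. We know of no earlier proof which avoids it.

The proof below needs no surgery, no noncollapsing or compactness theorem, and no prime decomposition. It reduces Theorem~\ref{thm:B} to Hamilton's theorem, which is its special case $\rho_1\ge0$, by means of the maximum principle and the standard derivative estimates. There are three steps. First, if $u$ is the ground state of $\square_g$, then the metric $u^2(g+d\theta^2)$ on $M\times\bS^1$ has nonnegative isotropic curvature (Section~\ref{sec:conformal}). Second, positive isotropic curvature yields a pinching estimate along the Ricci flow (Section~\ref{sec:flow}). Third, the logarithm of the length of the circles solves the heat equation, so that the metric looks like a product at the scale of the maximal curvature. On a product, the pinching estimate says that the factor $M$ is round (Section~\ref{sec:sphere}).

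The closest earlier argument is that of B-L.~Chen and X-P.~Zhu \cite{CZ}. Using a modified scalar curvature in the manner of M.~Gursky \cite{Gu}, they reach positive isotropic curvature by a conformal change on a four-manifold, and then apply a classification obtained by surgery. Our contribution is to make this change on $M\times\bS^1$, and to observe that the symmetry removes the need for surgery. The other techniques are borrowed. The pinching estimate is a shortened variant of those of Hamilton in \cite{H3}. Ricci flows of warped products with a circle, and the gradient bound for the warping function, appear in the work of B.~List \cite{List} and of J.~Lott and N.~Sesum \cite{LS}. The use of the Bianchi identity together with Myers' theorem goes back to \cite{H1} (see also \cite[Chapter 5]{Br}), and the equality case follows M.~Micallef and M.~Wang \cite{MW}. We give these arguments in full.

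\section{Conformal considerations}\label{sec:conformal}

Let $(X^4,G)$ be a Riemannian manifold, and let $R$ be twice its curvature operator, so that $R=2\,\mathrm{Id}$ on the unit sphere. A local orientation gives a splitting $\Lambda^2=\Lambda^+\oplus\Lambda^-$, in which
$$R=\begin{pmatrix}R_+&B\\B^t&R_-\end{pmatrix},\qquad \tr R_+=\tr R_-=\tfrac12\scal_G .$$
We use three functions, none of which depends on the orientation:
$$\alpha=\lambda_{\max}(R_+\oplus R_-),\qquad \beta=\nnnm{B},\qquad \sigma=\tfrac12\scal_G-\alpha .$$
Equivalently, $\sigma$ is the minimum of the trace $\tr_\Pi R$ over the $2$-planes $\Pi$ contained in $\Lambda^+$ or in $\Lambda^-$. As functions of $R$, $\alpha$ and $\beta$ are convex, $\sigma$ is concave, and $\sigma\le2\alpha$. The condition $\sigma>0$ is the positivity of the isotropic curvature of \cite{MM}.

The group $\mathrm O(2)$ acts on the second factor of $X=M^3\times\bS^1$. The \textit{invariant} metrics are exactly those of the form
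$$G=h+e^{2\phi}d\theta^2,$$
where $h$ is a metric and $\phi$ a function on $M$. Their curvature is described by two symmetric endomorphisms of $(TM,h)$:
\begin{equation}\label{eq:KL}
K=\tfrac12\scal_h h-\Ric_h,\qquad L=-e^{-\phi}\nabla d(e^\phi)=-\nabla d\phi-d\phi\otimes d\phi .
\end{equation}
Indeed, if $\nu=e^{-\phi}\partial_\theta$ and $*$ is a local Hodge operator of $h$, the warped product formulas read $R(*v)=2\,{*Kv}$ and $R(v\wedge\nu)=2\,Lv\wedge\nu$ for $v\in TM$. Identifying $TM$ with $\Lambda^\pm$ by $v\mapsto(*v\pm v\wedge\nu)/\sqrt2$, we get
\begin{equation}\label{eq:blocks}
R_+=R_-=K+L,\qquad B=K-L .
\end{equation}
The slices $M\times\{\theta\}$ are totally geodesic, so these identifications are parallel along them.

\begin{lem}\label{lem:conformal}
If $(M^3,g)$ is closed and $\square_g\ge0$, then $M\times\bS^1$ carries an invariant metric of class $C^{2,1/2}$ with $\sigma\ge0$.
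\end{lem}

\begin{proof}
For the product $g+d\theta^2$ we have $L=0$, hence $\alpha=\frac12\scal_g-\rho_1$ and $\sigma=\rho_1$. For any metric, $\sigma=\frac13\scal-\lambda_{\max}(W)$, where $W$ is the Weyl part of $R$. When a four dimensional metric is multiplied by $u^2$, the operator $W$ is multiplied by $u^{-2}$ and the scalar curvature becomes $u^{-3}(6\Delta u+\scal\,u)$. Therefore, for a positive function $u$ on $M$, the metric $u^2(g+d\theta^2)$ has
$$\sigma=u^{-3}(2\Delta_gu+\rho_1u)=2u^{-3}\,\square_gu .$$
We take for $u$ a positive first eigenfunction of $\square_g$. It is $C^{2,1/2}$ because $\rho_1$ is Lipschitz.
\end{proof}

\section{A pinching result}\label{sec:flow}

\subsection{Preliminaries}
We need the following standard facts on the Ricci flow $\partial_tG=-2\Ric_G$ of a closed four-manifold.

\begin{enumerate}
\item[(F1)] A smooth metric generates a unique maximal flow on an interval $[0,T)$, and the flow keeps its isometries. If the initial scalar curvature is positive, then $T<\infty$ and the curvature is unbounded on $[0,T)$ \cite{H1}.

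\item[(F2)] If $|R|\le C_0$ for $t\in[-1,0]$, then $|\nabla^kR|\le C(k,C_0)$ at $t=0$, for every $k$ \cite{Shi}.

\item[(F3)] In evolving orthonormal frames, $(\partial_t+\nabla^*\nabla)R=Q(R)$. The blocks of $Q(R)$ corresponding to $R_+$, $R_-$ and $B$ are
$$R_+^2+BB^t+2R_+^\#,\qquad R_-^2+B^tB+2R_-^\#,\qquad R_+B+BR_-+2B^\#,$$
where $\#$ denotes the cofactor matrix (the sign convention for $B^\#$ will not matter). A closed convex $\mathrm O(4)$-invariant set of algebraic curvature operators which is preserved by the ODE $R'=Q(R)$ is preserved by the flow \cite{H2}.

\item[(F4)] DeTurck's form of the flow \cite{DT}, relative to a smooth background metric, is a quasilinear parabolic system with scalar principal part. By Schauder theory \cite{LSU}, a $C^{2,1/2}$ initial metric generates a unique solution in the corresponding parabolic H\"older class on some interval $[0,\tau]$. This solution is continuous in $C^2$ and smooth for $t>0$. On $(0,\tau]$, its pullback by the diffeomorphisms obtained by integrating DeTurck's vector field from time $\tau$ is a Ricci flow.
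\end{enumerate}

Let $\Pi$ be a plane realizing $\sigma$, and choose the orientation so that $\Pi\subset\Lambda^+$. Then $R_+$ has eigenvalues $r_1\le r_2\le\alpha$, the plane $\Pi$ is spanned by eigenvectors for $r_1$ and $r_2$, and $\sigma=r_1+r_2$. From (F3) we read
\begin{equation}\label{eq:trace}
\tr_\Pi Q(R)=2\alpha\sigma+r_1^2+r_2^2+\tr_\Pi BB^t=2\alpha\sigma+\|R|_\Pi\|^2,
\end{equation}
where $\|R|_\Pi\|$ is the Hilbert--Schmidt norm of $R\colon\Pi\to\Lambda^2$.

\subsection{The pinching result}

\begin{prop}\label{prop:pinching}
Consider a Ricci flow on a closed four-manifold with $\sigma>0$ at $t=0$. There is a constant $\Lambda\ge1$ such that, at all times,
$$\sigma>0\qquad\text{and}\qquad\alpha,\beta\le\Lambda\sigma .$$
Moreover, for every $\ve\in(0,1)$ there are $\delta\in(0,1)$ and $c>0$ such that, at all times,
\begin{equation}\label{eq:improve}
2\beta\le(1+\ve)\sigma+c\,\sigma^{1-\delta}.
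\end{equation}
\end{prop}

\begin{proof}
Let $b_1\le b_2\le\beta$ be the singular values of $B$, and let $\gamma=b_1^2+b_2^2\le2\beta^2$. Along a solution of $R'=Q(R)$, the functions $\sigma$, $\alpha$, $\beta$ are locally Lipschitz, and almost everywhere
\begin{equation}\label{eq:ode}
\sigma'\ge2\alpha\sigma+\tfrac12\sigma^2+\gamma,\qquad
\alpha'\le\alpha^2+\beta^2+\tfrac12\sigma^2,\qquad
\beta'\le2\alpha\beta+\gamma .
\end{equation}
The first inequality follows from \eqref{eq:trace}. For the other two, we evaluate $Q(R)$ on unit vectors realizing $\alpha$ and $\beta$, and use $2r_1r_2\le\frac12\sigma^2$ and $2b_1b_2\le\gamma$.

For $\sigma>0$ we set $m=2\alpha+\frac12\sigma+\gamma/\sigma>0$, so that $(\log\sigma)'\ge m$. Where $\beta>0$, we have
\begin{equation}\label{eq:gain}
m-(\log\beta)'\ \ge\ \frac\sigma2+\gamma\Bigl(\frac1\sigma-\frac1\beta\Bigr)
\ \ge\ \frac\sigma2\min\Bigl\{1,\Bigl(\frac{2\beta}\sigma-1\Bigr)^2\Bigr\}.
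\end{equation}
The last step uses $\gamma\ge0$ if $\beta\ge\sigma$, and $\gamma\le2\beta^2$ if $\beta\le\sigma$.

Let $\delta=\ve^2/(9\Lambda^2)$ and $\psi(s)=(1+\ve)s+c\,s^{1-\delta}$. We choose $\sigma_0>0$ and $\Lambda\ge1$, and then $c>0$, so that the initial curvature satisfies
$$\sigma\ge\sigma_0,\qquad\beta\le\Lambda\sigma,\qquad\alpha\le\Lambda\sigma,\qquad2\beta\le\psi(\sigma).$$
As $\psi$ is concave and increasing, these inequalities define a closed convex $\mathrm O(4)$-invariant set. By (F3), it is enough to check that the ODE preserves them. We do so in order.
\begin{itemize}
\item The function $\sigma$ increases.
\item The ratio $\beta/\sigma$ does not increase, by \eqref{eq:gain}.
\item If $\alpha>\Lambda\sigma$, then $\alpha\ge\max\{\beta,\sigma\}$, and \eqref{eq:ode} gives $(\log\alpha)'\le2\alpha+\frac12\sigma\le m$. So $\alpha/\sigma$ does not increase while it exceeds $\Lambda$.
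\item The previous bounds give $m\le\frac92\Lambda^2\sigma$. If $2\beta>\psi(\sigma)$, then \eqref{eq:gain} and the inequality $s\psi'(s)\ge(1-\delta)\psi(s)$ give
$$(\log\beta)'\le m-\tfrac12\ve^2\sigma\le(1-\delta)m\le(\log\psi(\sigma))'.$$
So $2\beta/\psi(\sigma)$ does not increase while it exceeds $1$.\qedhere
\end{itemize}
\end{proof}

\section{The sphere theorem under a spectral condition}\label{sec:sphere}

In this section $M$ is a closed three-manifold.

\subsection{When $\sigma$ is positive}

\begin{prop}\label{prop:positive}
If $M\times\bS^1$ carries a smooth invariant metric with $\sigma>0$, then $M$ carries a metric with positive Ricci curvature.
\end{prop}

\begin{proof}
Let $G(t)=h(t)+e^{2\phi(t)}d\theta^2$, $t\in[0,T)$, be the maximal Ricci flow of this metric. We have $\partial_t\phi=-\Ric_G(\nu,\nu)=-\tr L=-\Delta_G\phi$. The Bochner formula then gives
$$(\partial_t+\Delta_G)|d\phi|^2=-2|\nabla^Gd\phi|^2\le0,$$
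so $|d\phi|$ is bounded on $M\times[0,T)$.

By Proposition~\ref{prop:pinching}, the eigenvalues of $R_\pm$ lie in $[-\alpha,\alpha]$, and $|R|\le C\sigma$ for some constant $C$. Since $\scal_G=2(\alpha+\sigma)>0$, (F1) shows that $\sigma$ is unbounded. We can thus choose $x_j\in M$ and $t_j\to T$ with
$$\lambda_j:=\sigma(x_j,t_j)=\max_{M\times[0,t_j]}\sigma\longrightarrow\infty .$$
From now on, all quantities refer to the metrics $\lambda_jG(t_j)$ and $h_j=\lambda_jh(t_j)$, and all limits are uniform on $M$ as $j\to\infty$. We have $0<\sigma\le1=\sigma(x_j)$ and $d\phi\to0$. By (F2) and \eqref{eq:blocks}, the tensors $K$, $L$ and their first two covariant derivatives are bounded independently of $j$.

We shall use twice the inequality
\begin{equation}\label{eq:landau}
\|\nabla S\|_\infty^2\le C\,\|S\|_\infty\|\nabla^2S\|_\infty
\end{equation}
for a tensor $S$ on a closed three-manifold. It follows from Taylor's formula in a parallel frame along each geodesic, and its constant does not depend on the metric.

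By \eqref{eq:KL}, $\nabla d\phi$ and $\nabla^2d\phi$ are bounded. So \eqref{eq:landau} gives $\nabla d\phi\to0$, and therefore $L\to0$. If $k_1\le k_2\le k_3$ are the eigenvalues of $K$, we deduce from \eqref{eq:blocks} that $\sigma=k_1+k_2+o(1)$ and $\beta\ge k_3-o(1)$. After rescaling, \eqref{eq:improve} implies $2\beta-\sigma\le\ve+c\lambda_j^{-\delta}$. As $\ve$ is arbitrary,
$$(k_3-k_1)+(k_3-k_2)\longrightarrow0 .$$
Hence the traceless Ricci tensor $\rst_{h_j}$ tends to $0$, and $\scal_{h_j}(x_j)\to3$.

By \eqref{eq:landau} again, $\nabla\rst_{h_j}\to0$, and the Bianchi identity $d\scal=6\operatorname{div}\rst$ gives $d\scal_{h_j}\to0$. For large $j$ we therefore have $\Ric_{h_j}\ge\frac12h_j$ on the ball of center $x_j$ and radius $7$. By Myers' argument, a minimizing geodesic contained in this ball has length at most $2\pi<7$. So the ball is all of $M$.
\end{proof}

\subsection{When $\sigma$ is nonnegative}

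\begin{prop}\label{prop:nonnegative}
If $M\times\bS^1$ carries an invariant $C^{2,1/2}$ metric with $\sigma\ge0$, then $M$ carries a smooth metric with nonnegative Ricci curvature.
\end{prop}

\begin{proof}
We apply (F4) with an invariant background metric. By uniqueness, the solution and DeTurck's vector field are invariant. We obtain a smooth invariant Ricci flow on $(0,\tau]$, with bounded curvature, such that $\lim_{t\to0}\min\sigma(\cdot,t)\ge0$.

Let $\Pi$ realize $\sigma$ at a point $(p,t)$. We extend it by radial parallel transport, and keep it constant in time in the evolving frames. The smooth function $f=\tr_\Pi R$ satisfies $f\ge\sigma$, and by \eqref{eq:trace} we have at $(p,t)$
\begin{equation}\label{eq:barrier}
f=\sigma,\qquad(\partial_t+\Delta_G)f=2\alpha\sigma+\|R|_\Pi\|^2 .
\end{equation}
Thus $(\partial_t+\Delta_G)\sigma\ge2\alpha\sigma$ in the barrier sense. Since $\alpha$ is bounded, the maximum principle gives $\sigma\ge0$. By the strong maximum principle, either $\sigma>0$ at time $\tau$, and Proposition~\ref{prop:positive} applies, or $\sigma$ vanishes identically.

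We assume that $\sigma\equiv0$, and consider times $t\in(0,\tau)$. Now $f$ has a local minimum at $(p,t)$, so \eqref{eq:barrier} forces $R|_\Pi=0$. By \eqref{eq:blocks}, if $\xi$ is any unit eigenvector of $K+L$ for its largest eigenvalue $\alpha$, then $K$ and $L$ vanish on $\xi^\perp$:
\begin{equation}\label{eq:rankone}
K=k\,\xi\otimes\xi,\qquad L=\ell\,\xi\otimes\xi,\qquad k+\ell=\alpha=\tfrac12\scal_G\ge0 .
\end{equation}
If $\alpha$ vanishes everywhere at some time, then $\xi$ is arbitrary, so $K=0$ and $h$ is flat. Otherwise $\alpha>0$ everywhere, by the strong maximum principle for $\scal_G$. In that case $R_+=\alpha\,\omega\otimes\omega$, where $\omega$ is the smooth local unit section of $\Lambda^+$ corresponding to $\xi$. Taking the trace of the evolution equation on $\Pi=\omega^\perp\subset\Lambda^+$, we find
$$-2\alpha|\nabla\omega|^2=\tr_\Pi\bigl((\partial_t+\nabla^*\nabla)R\bigr)=\tr_\Pi Q(R)=0 .$$
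Hence the line field $\R\xi$ is parallel on $(M,h)$.

We fix a time. By de Rham's theorem, the universal cover of $(M,h)$ is a product $\R\times\Sigma^2$ with $\xi=\partial_s$. The function $k$ is the Gauss curvature of $\Sigma$, so it does not depend on $s$. By \eqref{eq:rankone}, the bounded function $e^\phi$ is affine along the geodesics of $\{s\}\times\Sigma$, so it depends only on $s$. On a level $\{s_0\}\times\Sigma$ where it is minimal, we have $\ell\le0$, and thus $k=\alpha-\ell>0$. Therefore $\Sigma$ has positive curvature, and $\Ric_h\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
By Lemma~\ref{lem:conformal} and Proposition~\ref{prop:nonnegative}, $M$ carries a metric with nonnegative Ricci curvature, and Hamilton's theorem applies. The closed manifolds which are isometric quotients of $\R\times\bS^2$ are the four listed in Theorem~\ref{thm:A} (see \cite[\S4]{Scott}).
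\end{proof}

\section{From the integral pinching to the operator $\square_g$}

It remains to apply H\"older's inequality, as in \cite{BC}.

\begin{proof}[Proof of Theorem~\ref{thm:A}]
By definition, $Y(M,[g])$ is the infimum of
\begin{equation}\label{eq:yamabe}
\|\varphi\|_{L^6}^{-2}\int_M\left(8|d\varphi|^2+\scal_g\varphi^2\right)dv_g
\end{equation}
over the nonzero smooth functions $\varphi$. Since $\rho_1\ge\frac14\scal_g-\nnnm{A_g}$, we have
\begin{align*}
8\int_M\varphi\,\square_g\varphi\,dv_g
&\ge\int_M\left(8|d\varphi|^2+\scal_g\varphi^2-4\nnnm{A_g}\varphi^2\right)dv_g\\
&\ge\left(Y(M,[g])-4\Bigl(\int_M\nnnm{A_g}^{\frac32}dv_g\Bigr)^{\frac23}\right)\|\varphi\|_{L^6}^2\ge0,
\end{align*}
and Theorem~\ref{thm:B} applies.
\end{proof}

\begin{rem}\label{rem:twisted}
The nonorientable $\bS^2$-bundle over $\bS^1$ is the quotient $M$ of the standard cylinder $\R\times\bS^2$ by $(s,x)\mapsto(s+l,-x)$. It is doubly covered by a product $\bS^1\times\bS^2$, on which the constants minimize \eqref{eq:yamabe} when $l$ is small \cite{Schoen}. Lifting a function multiplies \eqref{eq:yamabe} by $2^{2/3}$, so the constants also minimize on $M$, and $Y(M,[g])=2\vol(M)^{2/3}$. The eigenvalues of $A_g$ are $-\frac12,\frac12,\frac12$. Hence equality holds in \eqref{eq:pinching}.
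\end{rem}

\end{document}
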